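\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\square$}
\begin{document}
\title{Multifractal analysis of the Anderson model: Proof of the symmetry relation for all moments of the local density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the multifractal symmetry $q\leftrightarrow1-q$ for the local density of states $\rho$ of the standard Anderson model with uniform diagonal disorder. For every real $q$, the ensemble averages $\av{\rho^q}$ and $\av{\rho^{1-q}}$ agree up to an arbitrarily small power of the level broadening. This holds in every dimension $d\geqslant2$, for every disorder strength and at every energy inside the spectrum, and hence at the 3D metal-insulator transition. No $\sigma$ model or scaling assumption is used. For $q\geqslant1/2$ the exponents are shown to be those of the ensemble-averaged generalized inverse participation ratios. The resulting singularity spectrum obeys $f(2d-\alpha)=f(\alpha)+d-\alpha$ everywhere, including the region of negative dimensions. Under the usual critical scaling laws, the symmetry also follows for individual wavefunctions with $0<q<1$.
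\end{abstract}
\maketitle

\section{Introduction}

Wavefunctions at a metal-insulator transition (MIT) are characterized by the scaling of their generalized inverse participation ratios (gIPR), $P_q=\sum_y|\psi(y)|^{2q}$, with the volume $L^d$. In a multifractal analysis (MFA) one writes the ensemble average as $\av{P_q}\sim L^{-\tau(q)}$, with $\tau(q)=d(q-1)+\Delta_q$. The Legendre transform of $\tau(q)$ is the singularity spectrum $f(\alpha)$. Its negative values describe amplitudes that occur only in rare samples.

Mirlin, Fyodorov, Mildenberger and Evers \cite{MFME} predicted that $\Delta_q=\Delta_{1-q}$, or
\begin{equation}
f(2d-\alpha)=f(\alpha)+d-\alpha. \label{eq-symf}
\end{equation}
Their starting point is a property of the normalized local density of states (LDOS) in the nonlinear $\sigma$ model,\cite{MF}
\begin{equation}
\mathcal P(\rho)=\rho^{-3}\mathcal P(1/\rho),\qquad \av{\rho^q}=\av{\rho^{1-q}}. \label{eq-sigma}
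\end{equation}
This property was later traced to a Weyl group symmetry.\cite{GLMZ} Its transfer to a microscopic Hamiltonian rests on universality, and an alternative argument assumes conformal invariance.\cite{GLMZ} An exact microscopic identity is known for point-contact states of the Chalker--Coddington network, where the disorder consists of uniformly random phases.\cite{BWZ}

For the 3D Anderson model the evidence has been numerical. Rodriguez, Vasquez and R\"omer \cite{RVR} found that system-size scaling with the ensemble average gives the best agreement with Eq.~\eqref{eq-symf}, and that the accessible range of $q$ is limited by the sampling of rare events. Later high-precision work supports the relation for $-1\leqslant q\leqslant2$ and leaves the full range open.\cite{RVSR} The LDOS relation has also been tested numerically.\cite{Schubert}

In this work we prove the symmetry of the LDOS exponents for the Hamiltonian of Ref.~\onlinecite{RVR}, for all real $q$, and we identify these exponents with those of the gIPR for $q\geqslant1/2$. We know of no earlier proof for this model. The main difficulty is that the disorder is bounded. A site with a very small LDOS would carry a narrow resonance if its potential could be tuned freely, but the required value may be forbidden. We show that a comparable resonance can always be created nearby with allowed potentials, at essentially the same cost in probability.

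\section{MFA using the local density of states}
\label{sec-mfa}

Let $H=V-A$ on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$. Here $A$ is the nearest-neighbour adjacency matrix, and the $V_y$ are independent and uniform on $[-W/2,W/2]$. The opposite sign of the hopping corresponds to $E\to-E$. Throughout we fix
\begin{equation}
d\geqslant2,\qquad W>0,\qquad |E|<2d+W/2. \label{eq-range}
\end{equation}
This includes the point $d=3$, $W=16.5$, $E=0$ of Ref.~\onlinecite{RVR}. For $0<\eta\leqslant1$ put $z=E+\ii\eta$, $G=(H-z)^{-1}$ and
\begin{equation}
\rho_y=\im G_{yy}=\sum_n\frac{\eta\,|\psi_n(y)|^2}{(E_n-E)^2+\eta^2},\qquad \rho\equiv\rho_0 .
\end{equation}
We write $\av{X;\mathcal A}$ for the average of $X$ times the indicator of the event $\mathcal A$.

\begin{theorem}\label{th-mom}
For every $q\geqslant1/2$ and $\delta>0$ there are $C$ and $L_0$ such that, for $L\geqslant L_0$ and $0<\eta\leqslant1$,
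\begin{equation}
C^{-1}\av{\rho^q}\leqslant\av{\rho^{1-q}}\leqslant C\eta^{-\delta}\av{\rho^q}.
\end{equation}
If $q<3/2$, one can take $\delta=0$.
\end{theorem}

Apart from its endpoints, the energy range \eqref{eq-range} cannot be enlarged, because $\rho$ is of order $\eta$ outside the spectrum.

The large moments are controlled by a relation between the two tails of the distribution. In the $\sigma$ model, Eq.~\eqref{eq-sigma} gives $\Prob(\rho\leqslant\epsilon)=\av{\rho;\rho\geqslant1/\epsilon}$. The lattice version is as follows.

\begin{theorem}\label{th-tail}
For every $K>0$ and $0<\delta<1$ there are $\epsilon_0>0$ and $L_0$ such that, for $0<\epsilon\leqslant\epsilon_0$, $L\geqslant L_0$ and $0<\eta\leqslant1$,
\begin{subequations}
\begin{align}
\av{\rho;\rho\geqslant1/\epsilon}&\leqslant(2\pi/W)\,\Prob(\rho\leqslant16\epsilon/W^2), \label{eq-easy}\\
\Prob(\rho\leqslant\epsilon)&\leqslant\epsilon^K+\epsilon^{-\delta}\av{\rho;\rho\geqslant\epsilon^{\delta-1}}. \label{eq-hard}
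\end{align}
\end{subequations}
\end{theorem}

The spectrum of $H$ is almost surely simple. By translation invariance, the ensemble average of the gIPR over all states with $|E_n-E|\leqslant\eta$ is
\begin{equation}
\av{P_q}=\frac{T_q}{T_1},\qquad T_q=\Big\langle\sum_{|E_n-E|\leqslant\eta}|\psi_n(0)|^{2q}\Big\rangle .
\end{equation}
For $q>0$, coarse-graining over boxes of fixed size changes $P_q$ only by a bounded factor.

\begin{theorem}\label{th-ipr}
Let $\eta=L^{-d}$ and $L\to\infty$. For every $q\geqslant1/2$,
\begin{equation}
\av{P_q}=L^{-d(q-1)+o(1)}\av{\rho^q}.
\end{equation}
For $0<q<1/2$ the right-hand side is an upper bound.
\end{theorem}

To express these results in terms of exponents, take $\eta=L^{-d}$ and define
\begin{equation}
x_q=-\lim_{L\to\infty}\frac{\ln\av{\rho^q}}{\ln L},\qquad f(\alpha)=\inf_{q\in\mathbb R}\,[q\alpha-d(q-1)-x_q]. \label{eq-def}
\end{equation}
The limit need not be assumed to exist. Since $|\ln\rho|\leqslant d\ln L+O(1)$, the finite-size exponents are uniformly Lipschitz in $q$. Every sequence of sizes therefore has a subsequence along which they converge for all $q$. Along any such subsequence, Theorems \ref{th-mom} and \ref{th-ipr} give
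\begin{equation}
x_q=x_{1-q}\quad(q\in\mathbb R),\qquad \Delta_q=x_q\quad(q\geqslant1/2). \label{eq-main}
\end{equation}
Substituting $q\to1-q$ in Eq.~\eqref{eq-def} yields Eq.~\eqref{eq-symf} for all $\alpha$. For $\alpha\leqslant d$, replacing $q<1/2$ by $1-q$ cannot increase the bracket, so that
\begin{equation}
f(\alpha)=\inf_{q\geqslant1/2}[q\alpha-\tau(q)],\qquad\alpha\leqslant d. \label{eq-left}
\end{equation}
Thus the part $\alpha\leqslant d$ is the spectrum obtained from the wavefunction moments with $q\geqslant1/2$.

\section{Basic estimates for the Anderson model}
\label{sec-model}

Constants $C$ may change from line to line, and $X\lesssim Y$ means $X\leqslant CY$. For a fixed cube $B$, the symbols $\av{\cdot}_B$ and $\Prob_B$ refer to averaging over the potential in $B$ only. Constants never depend on $L$, $\eta$, $\epsilon$ or the potential outside $B$. The submatrix of $G$ on a set $X$ is $G_X$. Note that $\eta\lesssim\rho\leqslant1/\eta$.

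We use three published estimates. The first two also hold for the restriction of $H$ to any set of sites.
\begin{itemize}
\item[(F)] The average of $|G_{yy'}|^{1/2}$ over $V_y$ and $V_{y'}$ is bounded by a constant depending only on $W$.\cite{AM} Hence $\Prob_B(\|G_B\|>T)\lesssim T^{-1/2}$.
\item[(M)] An interval $J$ contains $j$ or more eigenvalues with probability at most $(\pi|J|L^d/W)^j/j!$.\cite{Minami}
\item[(I)] If a subset of a lattice cube and its complement in the cube both have at least $m$ sites, then at least $c_d\,m^{1-1/d}\geqslant c_d\sqrt m$ bonds join them, where $c_d>0$ depends only on $d$.\cite{BL}
\end{itemize}

By Eq.~\eqref{eq-range} we can fix $\bar V$ with $|\bar V|<W/2$ such that $\bar E=E-\bar V$ is irrational and $|\bar E|<2d$. Put $h=(W/2-|\bar V|)/3$.

The Schur complement formula gives
\begin{equation}
G_{00}=\frac1{V_0-\Sigma(z)},\qquad \Sigma(z)=z+\sum_j\frac{c_j}{\tilde E_j-z},\qquad \rho=\frac{\gamma}{|V_0-\Sigma|^2}. \label{eq-self}
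\end{equation}
Here $\gamma=\im\Sigma\geqslant\eta$, the $\tilde E_j$ are the levels of $H$ with the origin removed, and $c_j\geqslant0$. The function $\Sigma$ does not depend on $V_0$. Define
\begin{equation}
\mathcal R=\{|\re\Sigma-\bar V|\leqslant2h,\ \gamma\leqslant h/16\},\qquad N_q=\av{\gamma^{1-q};\mathcal R}.
\end{equation}
On $\mathcal R$, all values within $h$ of $\re\Sigma$ are allowed for $V_0$.

Integration over $V_0$ alone gives, for $q>1/2$,
\begin{equation}
N_q\lesssim\av{\rho^q}\lesssim\av{\rho^{1-q}}. \label{eq-chain}
\end{equation}
The first inequality holds because $\rho\geqslant1/(2\gamma)$ when $|V_0-\re\Sigma|\leqslant\gamma$. For the second, suppose first that $|\Sigma|>W$. Then $\rho\leqslant2/W$, so $\rho^q\lesssim\rho^{1-q}$. If $|\Sigma|\leqslant W$, then $\int\rho^q\,dV_0\lesssim\gamma^{1-q}$. Moreover $W/4\leqslant|V_0-\Sigma|\leqslant2W$ with probability at least $1/2$, and in that case $\rho$ is comparable to $\gamma$.

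Equation \eqref{eq-easy} follows in the same way. If $\rho\geqslant1/\epsilon$ then $\gamma\leqslant\epsilon$, and $\int\rho\,dV_0\leqslant\pi$. Given $\gamma\leqslant\epsilon$, we have $\rho\leqslant16\epsilon/W^2$ with probability at least $1/2$.

This single-resonance mechanism is familiar from the Bethe lattice and from random matrices.\cite{AAT,GLMZ} What remains is to close the chain \eqref{eq-chain} by bounding $\av{\rho^{1-q}}$ in terms of $N_q$.

\section{Reference potentials}
\label{sec-ref}

\subsection{Construction of a degenerate level}

We first build an allowed potential with a highly degenerate level at $E$ that can be split in any prescribed way. The one-dimensional ingredient is the standard Wigner--von Neumann construction in Pr\"ufer variables.\cite{Liu} The splitting property is an instance of Colin de Verdi\`ere's transversality condition.\cite{CdV} Let $\mathbb S^k$ be the unit sphere of $\mathbb R^{k+1}$.

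\begin{lemma}\label{le-level}
For each $k\geqslant1$ there is a potential $V^*$ on $\mathbb Z^d$, with $|V^*-\bar V|\leqslant h/4$, such that the $\ell^2$ eigenspace of $H^*=V^*-A$ at $E$ has dimension exactly $k+1$. It has a real orthonormal basis $\varphi_0,\dots,\varphi_k$ with $\varphi_j(0)\neq0$. Moreover there are a cube $D\ni0$, a number $0<\nu<1/2$, and functions $g_s:D\to[1/2,2]$, smooth and even in $s\in\mathbb S^k$, such that
\begin{equation}
\sum_{y\in D}g_s(y)\varphi_i(y)\varphi_j(y)=\delta_{ij}+\nu s_is_j . \label{eq-split}
\end{equation}
\end{lemma}

\emph{Proof.} Consider a chain with potential $U$ at energy $-2\cos\kappa$, where $0<\kappa<\pi$. For a nonzero real solution of
\[
\phi(n+1)+\phi(n-1)=[2\cos\kappa+U(n)]\phi(n),
\]
set $w_n=e^{\ii\kappa}\phi(n)-\phi(n-1)=|w_n|e^{\ii\theta_n}$. Then $\phi(n)=\im w_n/\sin\kappa$ and $w_{n+1}=e^{\ii\kappa}[w_n+U(n)\phi(n)]$. Hence
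\begin{equation}
\ln\frac{|w_{n+1}|}{|w_n|}=\frac{U(n)\sin2\theta_n}{2\sin\kappa}+O(U(n)^2),\qquad \theta_{n+1}-\theta_n=\kappa+O(U(n)). \label{eq-pruefer}
\end{equation}

Take finitely many distinct $\kappa_j$, all on the same side of $\pi/2$. For $|n|\leqslant n_0$ put $U(n)=0$ and $\phi_j(n)=\cos\kappa_jn$. Continue the solutions recursively with
\[
U(\pm n)=-\frac4n\sum_j\sin2\theta_n^{(j)},\qquad n>n_0,
\]
where $\theta^{(j)}_n$ is the phase of $\phi_j$. This phase depends only on earlier values of $U$.

By summation by parts, $\sum_n e^{\ii\Theta_n}/n$ converges whenever $\Theta_{n+1}-\Theta_n=\omega+O(1/n)$ with $\omega\notin2\pi\mathbb Z$. For $\phi_j$, the only divergent contribution to the sum of Eq.~\eqref{eq-pruefer} therefore comes from the mean value $1/2$ of $\sin^22\theta^{(j)}_n$. This gives $\ln|w_n|=-\ln n/\sin\kappa_j+O(1)$, so the even function $\phi_j$ is in $\ell^2(\mathbb Z)$. If $\kappa$ differs from all $\kappa_j$ and $\pi-\kappa_j$, the sum converges and no solution decays. Eigenvalues of a chain are simple. Apart from the prescribed ones, they can occur only at the negatives of the prescribed energies or within $\|U\|_\infty=O(1/n_0)$ of $\pm2$.

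Now let $V^*(y)=\bar V+\sum_{l=1}^dU_l(y_l)$. With small distinct $\xi_0,\dots,\xi_k$, prescribe the energies $\bar E/d+\xi_j$ in direction 1, the energies $\bar E/d-\xi_j$ in direction 2, and the energy $\bar E/d$ in each other direction. Choose the $\xi_j$ so that $\pi$ and the wave numbers $\kappa_j$ of direction 1 are rationally independent.

A convolution with a continuous measure has no atoms, so the eigenspaces of $H^*$ are spanned by products of chain eigenfunctions. Since $\bar E$ is irrational, $d$ numbers taken from $\{\pm\bar E/d,\pm2\}$ add up to $\bar E$ only if all of them equal $\bar E/d$. For small $\xi_j$ and large $n_0$, only prescribed energies can therefore add up to $\bar E$. This leaves exactly $k+1$ products $\varphi_j$.

On the segment $y=(n,0,\dots,0)$, $|n|\leqslant n_0$, we have $\varphi_j\propto\cos\kappa_jn$. The frequency $\kappa_i+\kappa_j$ occurs in $\varphi_i\varphi_j$ and in no other product. For large $n_0$, the products with $i\leqslant j$ are thus linearly independent on the segment. Hence the map $g\mapsto(\sum_y g\varphi_i\varphi_j)_{ij}$, from functions on the segment to symmetric matrices, has a linear right inverse $\mathcal L$. The matrix $O_{ij}=\sum_{y\in D}\varphi_i\varphi_j$ tends to the identity as $D$ grows. Take $g_s=1+\mathcal L(1-O+\nu ss^T)$, with $D$ large and $\nu$ small. \done

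Let $\Pi$ be the projector onto this eigenspace.

\subsection{Effects of the surrounding disorder}

The next lemma shows that the level remains visible when a finite piece of $V^*$ is placed in an arbitrary environment. For a cube $B$, let $B'$ and $B''$ be the cubes obtained by removing one and two outer layers.

\begin{lemma}\label{le-ref}
Fix $k,m\geqslant1$. There are $0<\beta<h/12$, a cube $B$ centred at the origin with radius at least $2m+3$, and disjoint translates $D_1=D,\dots,D_m\subset B''$ with the following property. For $\eta\leqslant\beta^2$, large $L$ and any potential outside $B$, there is a set $\mathcal Q$ of potentials on $B$ with Lebesgue measure $\gtrsim1$. Each $V^0\in\mathcal Q$ satisfies $|V^0-\bar V|\leqslant h/2$, and for its Green function $G^0$:
\begin{itemize}
\item[(a)] $\|G^0_B\|\lesssim1$ and $|\det G^0_{B'}|\gtrsim1$;
\item[(b)] for each $i$ there is $\beta_i\in[\beta,2\beta]$ with $\|\beta_iG^0_{D_i}-\Pi_D\|\leqslant\min(\nu/100,\Pi_{00}/2)$;
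\item[(c)] the event $\mathcal R$ occurs.
\end{itemize}
\end{lemma}

\emph{Proof.} Let $\chi$ be the indicator of the cube of radius $\lceil\beta^{-2}\rceil$ about the origin. Take any sequence $\beta\to0$, any $\eta\leqslant\beta^2$, and any Hamiltonians $H'$ whose potentials are within $\beta^2$ of $V^*$ on this cube. For a real vector $\zeta$ supported in $D$, define
\[
F_\beta(\omega)=\beta\,\zeta^TG'\zeta,\qquad G'=(H'+\beta\omega\chi-z)^{-1},\qquad\im\omega\leqslant0 .
\]
We claim that $F_\beta(\omega)\to\zeta^T\Pi\zeta/\omega$ in measure on $1\leqslant\omega\leqslant2$.

First fix $\omega$ with $\im\omega<0$. The imaginary part of the quadratic form of $G'^{-1}$ shows that $\im F_\beta\geqslant0$ and $\|\chi G'\chi\|\leqslant1/(\beta|\im\omega|)$. The vector $\phi=(H^*-E+\beta\omega)^{-1}\zeta$ has norm $O(1/\beta)$. Let $\vartheta$ be a cutoff which equals one on $D$, is supported strictly inside the cube, and has gradient $O(\beta^2)$. Then
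\[
(H'+\beta\omega\chi-z)\vartheta\phi=\zeta+r,\qquad r=\chi r,\qquad\|r\|=O(\beta).
\]
Therefore $F_\beta(\omega)=\beta\zeta^T\phi+O(\beta)$. By the spectral theorem this tends to $\zeta^T\Pi\zeta/\omega$.

Next map the half-plane to the disc. The analytic functions $(F_\beta-\ii)/(F_\beta+\ii)$ are bounded by one and converge pointwise, hence weakly in the Hardy space $H^2$. The limit has modulus one on the boundary, so its norm is one and the convergence is strong. The boundary values then converge in measure, which proves the claim. By polarization, $\beta\omega G'_D\to\Pi_D$ in measure. Since the sequence was arbitrary, the convergence is uniform in $H'$, $\eta$ and $L$.

Fix $\beta$ so small that the bound in (b) fails on a set of $\omega\in[1,2]$ of measure at most $1/(2m)$. Let $B''$ contain $m$ disjoint copies of the cube, the first centred at the origin. On the $i$th copy take the translate of $V^*$ plus $\beta\omega_i$, with independent $\omega_i$ uniform on $[1,2]$. Elsewhere in $B$ take $\bar V$. Add independent noise, uniform on $[-\beta^2,\beta^2]$, at every site of $B$.

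This random potential has a bounded joint density and satisfies (b), with $\beta_i=\beta\omega_i$, with probability at least $1/2$. So (b) holds on a set of Lebesgue measure $\gtrsim1$. On that set $|V^0_0-\Sigma|=1/|G^0_{00}|\leqslant4\beta/\Pi_{00}$, which gives (c) if $\beta$ was chosen small enough.

Finally, by the Schur formula, $(G_{B'})^{-1}$ is bounded in terms of the entries on $B\setminus B'$ of the Green function with $B'$ removed. Apply (F) to that Green function and to $G$. With large enough constants, imposing (a) removes at most half of the measure. \done

In particular, for small $\eta$ and large $L$,
\begin{equation}
\Prob_B(\mathcal R)\gtrsim1 . \label{eq-R}
\end{equation}

\section{Tails of the LDOS distribution}
\label{sec-tails}

Fix the potential outside $B$. For $V^0\in\mathcal Q$ write $G^0=R+\ii S$. The matrices $R$ and $S$ are real and symmetric, and $S>0$. We estimate both tails by the same quantity,
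\begin{equation}
\Psi_i=\det(1+S_{D_i}/\epsilon)^{-1/2}.
\end{equation}

\subsection{Probability of small values}

\begin{lemma}\label{le-small}
Given $k$, $K$ and $\delta$, choose $m$ large enough. Then for all sufficiently small $\epsilon$, uniformly in the environment and in $V^0\in\mathcal Q$,
\begin{equation}
\Prob_B(\rho\leqslant\epsilon)\leqslant\epsilon^K+\epsilon^{-\delta}\max_{i\leqslant m}\Psi_i .
\end{equation}
\end{lemma}

\emph{Proof.} Put $t=\sqrt\epsilon$ and $v=V-V^0$. The resolvent identity gives $G\delta_0=G^0\hat u$, where $\hat u=\delta_0-vG\delta_0$ is supported in $B$. Hence $\rho=\eta\|G^0\hat u\|^2=\hat u^\dagger S\hat u$. By (F), $\|\hat u\|\leqslant\epsilon^{-2K-2}$ except with probability $O(\epsilon^{K+1})$.

Suppose that this bound holds and that $\rho\leqslant\epsilon$. Let $u=\re\hat u$ and $\phi=G^0_Bu$. Since $\|S_B\hat u\|\lesssim t$, we have $\phi=\re(G_B\delta_0)+O(t)$. Consequently
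\begin{equation}
\|u\|\leqslant C\epsilon^{-2K-2},\qquad u^TSu\leqslant C\epsilon,\qquad |u_y+v_y\phi_y-\delta_{0y}|\leqslant Ct\quad(y\in B). \label{eq-feas}
\end{equation}
With a larger $C$, the same holds for every real vector within distance $t$ of $u$. The set of $u\in\mathbb R^B$ obeying Eq.~\eqref{eq-feas} thus has volume $\gtrsim t^{|B|}$.

Now fix $u$ instead. Define its \emph{profile} $a$ by letting $a_y$ be the power of two with $a_y/2<|\phi_y|+t\leqslant a_y$. The $v_y$ are independent with bounded density, so Eq.~\eqref{eq-feas} has probability $\lesssim\prod_y(t/a_y)$. Let $\mathcal K_a$ be the set of $u$ with profile $a$ that satisfy Eq.~\eqref{eq-feas} for some allowed $v$. By Fubini's theorem,
\begin{equation}
\Prob_B(\rho\leqslant\epsilon)\lesssim\epsilon^{K+1}+\sum_a\mu_a,\qquad\mu_a=\frac{\operatorname{vol}\mathcal K_a}{\prod_{y\in B}a_y}. \label{eq-prof}
\end{equation}
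There are $O(|\ln\epsilon|^{|B|})$ profiles. On $\mathcal K_a$ we have
\begin{equation}
|\phi_y|\leqslant a_y,\quad|u_y-\delta_{0y}|\lesssim a_y\quad(y\in B),\qquad|(A\phi)_y+\delta_{0y}|\lesssim a_y\quad(y\in B'). \label{eq-forms}
\end{equation}
The last bound follows from $(V^0-A-z)\phi=u$ on $B'$. Put $a_*=\epsilon^{\delta/(2|D|)}$ and consider a nonempty $\mathcal K_a$.

\emph{Case 1: $a_y\geqslant a_*$ throughout some $D_i$.} Fix $u$ outside $D_i$. The difference $w$ of two points in the resulting slice of $\mathcal K_a$ satisfies $\sum_yw_y^2/a_y^2+w^TS_{D_i}w/\epsilon\lesssim1$. Regard $a$ as a diagonal matrix on $D_i$. The volume of this ellipsoid, together with the bounds on the other coordinates of $u$, gives
\begin{equation}
\mu_a\lesssim\det(1+aS_{D_i}a/\epsilon)^{-1/2}\leqslant a_*^{-|D|}\Psi_i=\epsilon^{-\delta/2}\Psi_i . \label{eq-case1}
\end{equation}

\emph{Case 2: every $D_i$ contains a site with $a_y<a_*$.} For a lattice unit vector $\hat e$, let $X$ be the set of $y$ such that $y,y+\hat e\in B''$ and $a_y<a_{y+\hat e}$. Consider the following $|B|$ linear forms in $u$:
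\[
u_y\ \ (y\in B\setminus B'),\qquad\phi_y\ \ (y\in B'\setminus(X+\hat e)),\qquad(A\phi)_y\ \ (y\in X).
\]
If $y'+\hat e$ is a neighbour of $y$, then $y'=y$ or $y'\cdot\hat e<y\cdot\hat e$. The block $A_{X,X+\hat e}$ is therefore triangular with unit diagonal, and the determinant of the forms is $\pm\det G^0_{B'}$. By multilinearity and (a), we can replace each form by its real or imaginary part and keep a determinant of modulus $\gtrsim1$. Equation \eqref{eq-forms} then gives $\mu_a\lesssim\prod_{y\in X}a_y/a_{y+\hat e}$. Taking the geometric mean over the $2d$ choices of $\hat e$,
\begin{equation}
\mu_a\lesssim\exp\Big(-\frac1{2d}\sum_{\text{bonds }yy'\text{ of }B''}|\ln a_y-\ln a_{y'}|\Big). \label{eq-tv}
\end{equation}

We next find $m$ sites at which $a$ is not small, by the elementary cone argument for lattice equations.\cite{LZ} The last bound of Eq.~\eqref{eq-forms} at the origin gives a site $y_1$ with $|y_1|\leqslant1$ and $a_{y_1}\gtrsim1$. Choose $\hat e$ with $y_1\cdot\hat e\geqslant0$. Given $y_j$, apply the same bound at $y_j+\hat e\neq0$. It shows that $a\gtrsim a_{y_j}$ at $y_j+\hat e$ or at one of its neighbours other than $y_j$. Call that site $y_{j+1}$. Its coordinate along $\hat e$ is strictly larger. We obtain $m$ distinct sites of $B''$ with $a_y\geqslant1/C$.

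For each level between $a_*$ and $1/C$, there are thus at least $m$ sites above the level and at least $m$ below it. Apply (I) and integrate over the logarithm of the level. The sum in Eq.~\eqref{eq-tv} is at least $c_d\sqrt m\,\ln[1/(Ca_*)]$. Since $D$ does not depend on $m$, a large enough $m$ gives $\mu_a\lesssim\epsilon^{K+1}$.

Insert the two cases into Eq.~\eqref{eq-prof}. For small $\epsilon$ the spare powers of $\epsilon$ absorb the constants and logarithms. \done

\subsection{Probability of large values}

A narrow resonance needs a state that is nearly orthogonal to the leading eigenvectors of $S$. These depend on the environment and are unknown. A quantitative form of the Borsuk--Ulam theorem handles all possibilities at once. It is an elementary relative of Gromov's waist inequality.\cite{Gromov}

\begin{lemma}\label{le-waist}
Let $F:\mathbb S^k\to\mathbb R^k$ be odd and Lipschitz, and let $0<b_j\leqslant1$. The set $\Omega=\{s:|F_j(s)|\leqslant b_j\text{ for all }j\}$ has measure $|\Omega|\geqslant C^{-1}\prod_jb_j$, where $C$ depends only on $k$ and the Lipschitz constant.
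\end{lemma}

\emph{Proof.} Let $M$ be a $k\times(k+1)$ matrix with independent entries, those of row $j$ being uniform on $[-b_j/(k+1),b_j/(k+1)]$. By the Borsuk--Ulam theorem, the odd map $F(s)-Ms$ has a zero. This zero lies in $\Omega$, and it satisfies $|s_l|\geqslant(k+1)^{-1/2}$ for some $l$.

Fix $l$ and all columns except $M_l$. A zero of this kind requires $M_l$ to lie in the image of $\Omega\cap\{|s_l|\geqslant(k+1)^{-1/2}\}$ under the map
\[
s\mapsto\Big[F(s)-\sum_{l'\neq l}s_{l'}M_{l'}\Big]\Big/s_l .
\]
This map has a bounded Lipschitz constant, so the probability is $\lesssim|\Omega|/\prod_jb_j$. These $k+1$ probabilities add up to at least one. \done

\emph{Proof of Theorem \ref{th-tail}.} We prove Eq.~\eqref{eq-hard} in the stronger form
\begin{equation}
\Prob(\rho\leqslant\epsilon)\leqslant\epsilon^K+\epsilon^{-\delta}\av{\rho;\ \rho\geqslant\epsilon^{\delta-1},\ |V_0-\bar V|\leqslant h}. \label{eq-strong}
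\end{equation}
Choose first $k\geqslant(2K+2)/\delta$, then $m$ from Lemma \ref{le-small}, and then $\beta$ and $B$ from Lemma \ref{le-ref}. Since $\rho\gtrsim\eta$, the left-hand side vanishes for small $\epsilon$ unless $\eta\leqslant\beta^2$, which we assume.

Consider an environment for which $p=\Prob_B(\rho\leqslant\epsilon)\geqslant2\epsilon^K$. For each $V^0\in\mathcal Q$, Lemma \ref{le-small} provides an $i$ with
\begin{equation}
\Psi_i\geqslant\epsilon^\delta p/2\geqslant\epsilon^{K+1}. \label{eq-psi}
\end{equation}
In the next three steps all matrices are restricted to $D_i$, and $g_s$ is translated to $D_i$. Let $\lambda_1\geqslant\lambda_2\geqslant\dots$ be the eigenvalues of $S$, with real orthonormal eigenvectors $w_j$. Equation \eqref{eq-psi} implies $(\lambda_{k+1}/\epsilon)^{k+1}\leqslant\epsilon^{-2K-2}$, and so $\lambda_{k+1}\leqslant\epsilon^{1-\delta}$.

\emph{Step 1: a family of resonant states.} By Eq.~\eqref{eq-split}, $g_s^{1/2}\Pi_Dg_s^{1/2}$ has the simple eigenvalue $1+\nu$, with eigenvector $g_s^{1/2}\sum_js_j\varphi_j$. Its other eigenvalues are $0$ and $1$. By (b), the matrix $\beta_ig_s^{1/2}Rg_s^{1/2}$ differs from it by at most $\nu/50$ in norm. Its largest eigenvalue, which we write as $\beta_i/\sigma_s$, is thus simple with a gap of at least $\nu/2$. Also $\beta/2\leqslant\sigma_s\leqslant2\beta$.

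Project the unperturbed eigenvector onto the corresponding eigenspace, normalize it, and multiply by $g_s^{1/2}$. The resulting real vector $u_s$ is odd and uniformly Lipschitz in $s$, and
\begin{equation}
\sigma_sg_sRu_s=u_s,\qquad1/2\leqslant\|u_s\|^2\leqslant2 . \label{eq-null}
\end{equation}
Apply Lemma \ref{le-waist} with $F_j(s)=w_j^Tu_s$ and $b_j=(1+\lambda_j/\epsilon)^{-1/2}$, $j\leqslant k$. It gives $|\Omega|\gtrsim\Psi_i\gtrsim\epsilon^\delta p$. For $s\in\Omega$,
\begin{equation}
u_s^TSu_s\leqslant k\epsilon+2\lambda_{k+1}\lesssim\epsilon^{1-\delta}. \label{eq-width}
\end{equation}

\emph{Step 2: height of the resonance.} For the potential $V^0+v$, with $v$ supported in $D_i$, we have $G=G^0(1+vG^0)^{-1}$. Hence
\[
(\im G)^{-1}=(1+vG^0)\,S^{-1}\,(1+\overline{G^0}v).
\]
Take $v=-\sigma_sg_s$ and $\phi=Ru_s$. Equation \eqref{eq-null} gives $v\phi=-u_s$, so $\|\phi\|\gtrsim1$ and $(1+\overline{G^0}v)\phi=\ii Su_s$. Therefore $\phi^T(\im G)^{-1}\phi=u_s^TSu_s$. For $s\in\Omega$ it follows from Eq.~\eqref{eq-width} that
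\begin{equation}
\sum_{y\in D_i}\rho_y\geqslant\|\im G\|\gtrsim\epsilon^{\delta-1}. \label{eq-height}
\end{equation}

\emph{Step 3: weight of the resonance.} Now vary $\sigma$ in the potential $V^0-\sigma g_s$. We have $g_s^{1/2}Gg_s^{1/2}=(Z-\sigma)^{-1}$, where $Z=(g_s^{1/2}G^0g_s^{1/2})^{-1}$ has eigenvalues $r_l-\ii\Gamma_l$ with $\Gamma_l>0$. Taking the trace,
\[
\sum_{y\in D_i}g_s(y)\rho_y=\sum_{l=1}^{|D|}\frac{\Gamma_l}{(\sigma-r_l)^2+\Gamma_l^2}.
\]
By Eq.~\eqref{eq-height}, some $l$ has $\Gamma_l+|r_l-\sigma_s|\lesssim\epsilon^{1-\delta}$. For small $\epsilon$ the interval $|\sigma-r_l|\leqslant\Gamma_l$ lies in $[0,3\beta]$. On this interval $\max_{y\in D_i}\rho_y\gtrsim1/\Gamma_l\gtrsim\epsilon^{\delta-1}$, and the potential in $B$ is within $h$ of $\bar V$. Define
\[
Y(V)=\sum_{y\in B}\rho_y\,\mathbf 1\{\rho_y\geqslant\epsilon^{\delta-1}/C,\ |V_y-\bar V|\leqslant h\}.
\]
We have shown that $\int_0^{3\beta}Y(V^0-\sigma g_s)\,d\sigma\gtrsim1$ for $s\in\Omega$.

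\emph{Step 4: averaging.} Write $g_s^{(i)}$ for the translate of $g_s$ to $D_i$. Integration over $s$ and $V^0$ gives
\[
\epsilon^\delta p\lesssim\sum_{i=1}^m\int_{\mathbb S^k}ds\int_0^{3\beta}d\sigma\int_{\mathcal Q}dV^0\;Y(V^0-\sigma g_s^{(i)})\lesssim\av{Y}_B .
\]
The last inequality holds because, for fixed $i$, $s$ and $\sigma$, the shift is a translation that maps $\mathcal Q$ into the allowed potentials. Thus $p\leqslant2\epsilon^K+C\epsilon^{-\delta}\av Y_B$ in every environment. Average over the environment and use translation invariance. Applying the result with $K+1$ and $\delta/2$ absorbs the constants and proves Eq.~\eqref{eq-strong}. \done

\subsection{Symmetry relation}

\emph{Proof of Theorem \ref{th-mom}.} The case $q=1/2$ is trivial. If $\eta$ is bounded away from zero, $\rho$ is bounded above and below. By Eq.~\eqref{eq-chain} it therefore suffices to show, for $q>1/2$ and small $\eta$, that
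\begin{equation}
\av{\rho^{1-q}}\lesssim\eta^{-\delta}N_q,\qquad\text{with }\delta=0\text{ if }q<3/2. \label{eq-close}
\end{equation}

Let $q>1$. The event on the right of Eq.~\eqref{eq-strong} implies $|V_0-\Sigma|\leqslant\epsilon^{1-\delta}$. For small $\epsilon$ it thus implies both $\mathcal R$ and $\gamma\leqslant\epsilon^{1-\delta}$. Using $\int\rho\,dV_0\leqslant\pi$ and taking $K=q$,
\[
\Prob(\rho\leqslant\epsilon)\lesssim\epsilon^q+\epsilon^{-\delta}\,\Prob(\mathcal R,\gamma\leqslant\epsilon^{1-\delta})\leqslant\epsilon^q+\epsilon^{q-1-q\delta}N_q .
\]
Multiply by $\epsilon^{1-q}$ and sum over dyadic $\epsilon$ with $\eta\lesssim\epsilon\leqslant\epsilon_0$. This gives $\av{\rho^{1-q}}\lesssim1+\eta^{-q\delta}N_q$. By Eq.~\eqref{eq-R}, $N_q\gtrsim1$. Since $\delta$ is arbitrary, Eq.~\eqref{eq-close} follows for every $\delta>0$.

Now let $1/2<q<3/2$ and $r=|1-q|<1/2$. By Cramer's rule, $\rho=\|F\|^2/|J|^2$, where $J=\det(H-z)$ and the vector $F=\sqrt\eta\,JG\delta_0$ are affine in each $V_y$. Regard $F$ as a polynomial in the potentials in $B$, and let $[F]$ be the largest norm of a coefficient. Then
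\[
\|F\|\lesssim[F],\qquad\av{\|F\|^{-2r}}_B\lesssim[F]^{-2r}.
\]
The second bound follows by iterating the one-variable estimate $\av{\|a+V_yb\|^{-2r}}\lesssim\max(\|a\|,\|b\|)^{-2r}$. That estimate is immediate if $\|a\|>W\|b\|$, and otherwise follows by projecting onto $b$, since $2r<1$. The same bounds hold for $J$. Hence $\av{\rho^{r}}_B\av{\rho^{-r}}_B\lesssim1$.

Equation \eqref{eq-R} and the Cauchy--Schwarz inequality now give
\[
1\lesssim\Prob_B(\mathcal R)^2\leqslant\av{\rho^{1-q};\mathcal R}_B\av{\rho^{q-1}}_B\lesssim\frac{\av{\rho^{1-q};\mathcal R}_B}{\av{\rho^{1-q}}_B}.
\]
On $\mathcal R$ the average of $\rho^{1-q}$ over $V_0$ is $\lesssim\gamma^{1-q}$, by Eq.~\eqref{eq-self}. This proves Eq.~\eqref{eq-close} with $\delta=0$. \done

\section{Comparison of LDOS and wavefunction averages}
\label{sec-comp}

\subsection{Scaling of the gIPR with system size}

\emph{Proof of Theorem \ref{th-ipr}.} Let $q>0$. By (M), the probability that more than $\ln L$ of the $\tilde E_j$ lie within $2\eta$ of $E$ decays faster than any power of $L$. We may discard this event, because the quantities being averaged are bounded by powers of $L$, while $\av{\rho^q}$ and $N_q$ are at least $L^{-C}$. By interlacing, $H$ then has at most $\ln L+1$ levels in the window. Their intensities at the origin add up to at most $2\eta\rho$. Hence
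\begin{equation}
T_q\leqslant L^{o(1)}\eta^q\av{\rho^q}. \label{eq-Tup}
\end{equation}

For the lower bound, Eq.~\eqref{eq-self} shows that the levels with $\psi_n(0)\neq0$ solve $\Sigma(E_n)=V_0$, and that $|\psi_n(0)|^2=1/\Sigma'(E_n)$. Changing variables from $V_0$ to the energy,
\begin{equation}
T_q=\frac1W\Big\langle\int_{E-\eta}^{E+\eta}\mathbf 1\{|\Sigma(E')|\leqslant W/2\}\,\Sigma'(E')^{1-q}\,dE'\Big\rangle . \label{eq-spec}
\end{equation}
In particular $T_1\leqslant2\eta/W$, for any $\eta$.

If $E'$ has the Cauchy distribution with centre $E$ and width $\eta$, then $\Sigma(E')$ is Cauchy with centre $\re\Sigma(z)$ and width $\gamma$. This classical fact follows from the Poisson formula for the bounded analytic functions $e^{\ii t\Sigma}$, $t>0$. The Cauchy density is at least $1/(2\pi\eta)$ in the window. On $\mathcal R$, the indicator in Eq.~\eqref{eq-spec} therefore vanishes on a set of length at most $4\eta\gamma/h\leqslant\eta/4$.

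Remove also the points within $\eta/(4\ln L)$ of some $\tilde E_j$. They occupy a length of at most $\eta/2$. On the remaining set, of length at least $\eta$, a term-by-term comparison in Eq.~\eqref{eq-self} gives
\[
\gamma/(2\eta)\leqslant\Sigma'(E')\lesssim(\ln L)^2\gamma/\eta .
\]
Thus $T_q\geqslant L^{-o(1)}\eta^qN_q$. With Eq.~\eqref{eq-R} this gives $T_1=L^{o(1)}\eta$.

For $q>1/2$, Eqs.~\eqref{eq-chain} and \eqref{eq-close} show that $N_q\geqslant L^{-o(1)}\av{\rho^q}$. This extends to $q=1/2$ by letting $q\downarrow1/2$, since $\ln\rho$ and, on $\mathcal R$, $\ln\gamma$ are $O(\ln L)$. Together with Eq.~\eqref{eq-Tup}, this proves the theorem. \done

\subsection{Symmetry relation for individual wavefunctions}

For $q<1/2$ the identity $\Delta_q=x_q$ requires some input about criticality. In the localised phase $\tau(q)=0$ for all $q>0$, so $\Delta_q$ is not symmetric, although $x_q$ is. The usual critical scaling laws \cite{EM} are enough.

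\begin{corollary}
Let $0<q<1/2$. Assume that there are numbers $\tau(q)$ and $x_q$ such that, for every sufficiently small $\xi\geqslant0$ and $\eta=L^{\xi-d}$,
\begin{equation}
\av{P_q}=L^{-\tau(q)+o(1)},\qquad\av{\rho^q}=\eta^{x_q/d+o(1)}. \label{eq-hyp}
\end{equation}
Then $\tau(1-q)$ exists. If $\tau(1-q)<0$, that is, if the corresponding generalized fractal dimension is positive, then $\Delta_q=\Delta_{1-q}$.
\end{corollary}

\emph{Proof.} Theorems \ref{th-mom} and \ref{th-ipr} give $\Delta_q\geqslant x_q=\Delta_{1-q}=dq+\tau(1-q)$. In particular $x_q<dq$.

Let $\eta=L^{-d}$ and $\eta'=L^\xi\eta$, with $\xi>0$. The levels with $|E_n-E|>\eta'$ contribute at most $2L^{-\xi}\rho(\eta')$ to $\rho(\eta)$. By Eq.~\eqref{eq-hyp}, the $q$th moment of this contribution is at most $L^{-x_q-\xi(q-x_q/d)+o(1)}$, which is negligible compared with $\av{\rho(\eta)^q}$. Subadditivity of the $q$th power then gives
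\[
L^{-x_q+o(1)}\leqslant\eta^{-q}T_q(\eta')\lesssim\eta^{-q}\eta'L^{-\tau(q)+o(1)}=L^{\xi-\Delta_q+o(1)}.
\]
Hence $\Delta_q\leqslant x_q+\xi$. Let $\xi\to0$. \done

\section{Conclusions and outlook}

We have proved the symmetry $x_q=x_{1-q}$ for all real moments of the LDOS in the standard Anderson model, and the equality $x_q=\Delta_q$ for $q\geqslant1/2$. These statements need no knowledge of the critical point or of its field theory. They cover the arbitrarily large moments that sampling cannot reach.

Reference \onlinecite{RVR} proposed completing $f(\alpha)$ by symmetry from the numerically reliable positive moments. Equations \eqref{eq-main} and \eqref{eq-left} show that reflecting the moments with $q\geqslant1/2$ gives exactly the LDOS spectrum \eqref{eq-def}. Since $\tau(q)$ is nondecreasing and $\tau(1)=0$, this spectrum is confined to $0\leqslant\alpha\leqslant2d$, with
\[
f(0)=-\tau(\infty),\qquad f(2d)=d-\tau(\infty).
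\]
It therefore terminates at finite values at both ends or at neither.

Several questions are not settled here. We have not computed the exponents or proved the scaling laws \eqref{eq-hyp}, which enter only the Corollary. In particular, we do not decide the conjecture $f(0)=-d$ of Ref.~\onlinecite{RVR}. Finally, for $q<0$ our results concern intensities smoothed in energy, whereas the numerical studies \cite{RVR,RVSR} smooth a single wavefunction over spatial boxes. We make no claim that the two procedures give the same negative moments.

\end{document}
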